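\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.7cm]{geometry}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Non-crossing choice models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Market shares do not reveal how individual consumers behave. With two priced alternatives, the ambiguity disappears once consumers are ranked by their choices. With three or more, such a ranking can require irrational consumers. We show that another requirement does the same job for any number of alternatives and keeps everyone rational. Call a population \emph{non-crossing} if two consumers who are indifferent among the alternatives at the same prices and income also share their indifferences at all higher levels of welfare. Every smooth pattern of market shares generated by rational consumers is generated by exactly one non-crossing population of rational consumers. We also determine which patterns rational consumers can generate when heterogeneity and income effects are unrestricted: those whose mixed price effects alternate in sign. The non-crossing population has the least dispersed income effects, and it is the limit of the maximum-entropy populations on fine price grids. Finally, a restriction on income effects survives the passage to the non-crossing population exactly when it is convex.
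\end{abstract}

\tableofcontents

\section{Introduction}

An analyst evaluating a subsidy or a fare change may know how market shares respond to prices and income without seeing how any one household responds. Many populations of utility maximizers produce the same shares. They disagree about who switches when prices change, and hence about how the effects of a policy are distributed.

Ordering the population is an attractive way to select among them. \citet{FM} show that aggregate choice has a unique representation by types that are ranked by their choices. \citet{Yildiz} asks when this representation stays inside the analyst's model, and shows that it always does so exactly when the model is a lattice. Rational choice is not a lattice, so the ordered representation of rational data can contain irrational consumers. He responds by finding the smallest enlargement of the model that is one. This leaves a basic question open. Is there a counterpart of ordering that singles out one population and keeps all of its members rational?

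We answer this question in the standard model of multinomial choice. A consumer picks one of $n$ alternatives, pays its price, and keeps the rest of her income. We assume only that she likes money. Her preferences are described by an \emph{indifference path}, which lists, for each level of welfare, the money she needs with each alternative to reach that level. A population is \emph{non-crossing} if two paths that meet never separate again.

Our main result (Theorem~\ref{main}) is that every smooth system of market shares generated by rational consumers has exactly one non-crossing representation by rational consumers. Non-crossing is therefore an exactly identifying assumption: it excludes no smooth rational data, and it determines the whole distribution of individual behavior. It needs no ranking of the alternatives and no extreme prices. With two alternatives it delivers the ordered representation, and with more it contains logit, probit and every other additive model.

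To reach this result, we first solve the integrability problem for this environment (Theorem~\ref{integrability}). Continuous market shares are generated by rational consumers if and only if the mixed effects of rival prices on each share alternate in sign. To our knowledge, a closed-form characterization with unrestricted heterogeneity was previously available only for two alternatives.

Two further results support the selection. Theorem~\ref{extremal} shows that it is implied both by minimizing the dispersion of income effects and, in the limit of fine price grids, by maximizing entropy. Theorem~\ref{convex} is the counterpart of the lattice characterization: a restriction on income effects is always inherited by the non-crossing representation if and only if it is convex. It also gives the complete testable implications of each convex restriction.

The following example shows what is at stake.

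\begin{example}\label{ex}\normalfont
There are three alternatives, and $t_i$ is the money left after buying alternative $i$. The two halves of the population have utilities
\[
(t_1+\varepsilon_1,\ 2t_2+\varepsilon_2,\ t_3+\varepsilon_3)
\quad\text{and}\quad
(2t_1+\varepsilon_1,\ t_2+\varepsilon_2,\ t_3+\varepsilon_3),
\]
where the $\varepsilon_i$ are independent standard Gumbel variables. Suppose that alternatives 1 and 2 have the same price and that income rises. Some consumers in the first group switch from 1 to 2, and some in the second switch from 2 to 1.

Indifference paths are lines with direction $(2,1,2)$ in the first group and $(1,2,2)$ in the second. One line of each kind passes through every point, so the population is crossing. Market shares reveal only the average direction at each point. The non-crossing representation consists of the consumers whose paths follow this average. They generate exactly the same shares at every menu. Yet none of them switches between 1 and 2 as income rises while the two prices are equal (Section~\ref{additive}). The switching in the original population is thus a product of its functional form and is not implied by the data.
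\end{example}

\subsection{Related literature}

Ordered representations of probabilistic choice were developed by \citet{ABL} and \citet{FM}. The former obtain uniqueness within a subclass of random utility models, and the latter cover all data by admitting irrational types. \citet{Yildiz} characterizes the models in which both coverage and admissibility can be had. With one continuous good and a numeraire, quantile demands provide an ordered rational representation \citep{DHN,HN}. We obtain coverage, rationality and uniqueness together for any number of discrete alternatives.

Integrability of discrete choice without income effects goes back to \citet{Williams}, \citet{DZ} and \citet{McFadden}, whose conditions combine alternating signs with symmetry of cross-price effects. \citet{Bbinary} characterizes binary choice under unrestricted heterogeneity and income effects. The closest work to ours is \citet{Bmulti}. For more than two alternatives, he characterizes the additive model with income effects, gives sufficient conditions for a nonadditive one, and obtains identification under those conditions. They require each ratio of cross effects $\partial_j\rho_i/\partial_i\rho_j$ to depend only on $t_i$ and $t_j$, which fails in Example~\ref{ex}. Our results need no condition of this kind.

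For finitely many menus, rationality can be tested by linear programming \citep{MR,KS}, and \citet{CSZ} give network formulations. The finite step in our proof of Theorem~\ref{integrability} adapts the flow proof by \citet{Fiorini} of the theorem of \citet{Falmagne}. Unique representations of the finite random utility model are selected by \citet{Suleymanov}, through independence at branching points, and by \citet{CT}, through an order on observationally equivalent swaps. Our random walk is the grid version of Suleymanov's representation. We show that its randomness at branching points vanishes as prices vary more finely.

Replacing a random velocity by its conditional mean is the idea behind the superposition principle \citep{Smirnov,AGS}. \citet{LGL} use it in machine learning to uncross paths and lower convex costs. Our passage from a random walk to a differential equation follows \citet{Kurtz}. The contribution here is to show that market shares identify this mean velocity and nothing else, and that it determines a rational population even where the flow vanishes or leaves the observed range. The proofs are self-contained.

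\section{Non-crossing representations}\label{model}

Let $N=\{1,\dots,n\}$ be the set of alternatives, with $n\ge2$. A consumer with income $y$ who buys $i$ at price $p_i$ keeps $t_i=y-p_i$. A \textbf{menu} is a vector $t=(t_1,\dots,t_n)$. Each $t_i$ varies over a bounded open interval, which we rescale so that menus range over $T=(0,1)^n$. We write $e_i$ for the $i$th unit vector, $\one$ for the vector of ones, and $|x|=\sum_i|x_i|$. For $A\subseteq N$, the vector $x_A$ agrees with $x$ on $A$ and is zero elsewhere, and $\partial_A=\prod_{j\in A}\partial/\partial t_j$.

A \textbf{probabilistic choice function} (PCF) is a continuous map $\rho$ that assigns to each menu $t$ probabilities $\rho_1(t),\dots,\rho_n(t)$ summing to one. It is \textbf{smooth} if it extends to an $n$ times continuously differentiable function on a neighborhood of $[0,1]^n$. A \textbf{rational type} is a list of strictly increasing functions $u_i:(0,1)\to\R$, not necessarily continuous. It chooses $i$ from $t$ if $u_i(t_i)>u_j(t_j)$ for all $j\neq i$. A PCF is a \textbf{random utility model} (RUM) if there is a random rational type that chooses $i$ from $t$ with probability $\rho_i(t)$, for all $i$ and $t$. Ties then have probability zero at each menu.

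It is convenient to describe types ordinally. An \textbf{indifference path} is a map $\gamma:[0,n]\to[0,1]^n$ with nondecreasing coordinates and $|\gamma(v)|=v$. Here $\gamma_i(v)$ is the money needed with alternative $i$ to reach welfare level $v$, recorded as $0$ or $1$ when it falls outside the observed range. The condition $|\gamma(v)|=v$ only labels the levels. Paths are $1$-Lipschitz, and the set $\Gamma$ of paths is compact under uniform convergence. The \textbf{direction} $\gamma'(v)$ exists for almost every $v$ and lies in the simplex $S=\{x\in\R^n_+:|x|=1\}$.

Each path defines a rational type by $u_i(c)=\max\{v:\gamma_i(v)\le c\}$. This type chooses $i$ from $t$ if and only if $\gamma_j(u_i(t_i))>t_j$ for all $j\ne i$, that is, if and only if the path meets
\[
E_i(t)=\{s:\ s_i=t_i,\ s_j>t_j\text{ for all }j\neq i\}.
\]
A \textbf{representation} of $\rho$ is a Borel probability measure $\nu$ on $\Gamma$ under which the path meets $E_i(t)$ with probability $\rho_i(t)$, for all $i$ and $t$. Let $\bar E_i(t)$ be the closure of $E_i(t)$.

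\begin{lemma}[Weak Inequalities Suffice]\label{closed}
If, under $\nu$, the path meets $\bar E_i(t)$ with probability at least $\rho_i(t)$ for all $i$ and $t$, then $\nu$ represents $\rho$.
\end{lemma}
\begin{proof}
For small $\epsilon>0$, the set $E_i(t)$ contains $\bar E_i(t+\epsilon(\one-e_i))$. By continuity of $\rho$, alternative $i$ is chosen from $t$ with probability at least $\rho_i(t)$. These $n$ events are disjoint and the lower bounds sum to one, so each bound is an equality.
\end{proof}

Nothing is lost by working with paths. Given a rational type, let $x_i(w)=\sup\{c:u_i(c)\le w\}$, with $\sup\emptyset=0$. The curve $x$ is continuous and nondecreasing, and it becomes a path when indexed by $|x|$. If the type chooses $i$ from $t$, then $x(u_i(t_i))\in\bar E_i(t)$. By Lemma~\ref{closed}, any random type that generates $\rho$ induces a representation of $\rho$.

Choices depend only on the part of a path that lies in $V=(0,1]^n$. We call this its \textbf{visible part}, and we regard two representations as the same if they induce the same distribution of visible parts.

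\begin{definition}[Non-crossing]
A set of paths is \textbf{non-crossing} if, for any two of its members, $\gamma(v)=\tilde\gamma(v)\in V$ implies $\gamma(v')=\tilde\gamma(v')$ for all $v'\ge v$. A representation is non-crossing if it is concentrated on such a set.
\end{definition}

The definition looks only upward because paths that were distinct can merge once a coordinate is recorded as $1$.

\subsection{Testable implications of rational choice}

Making one rival cheaper takes consumers away from alternative $i$. The following axiom requires that those who would leave for each of several rivals also have nonnegative mass.

\medskip
\noindent\textbf{Alternating Monotonicity (AM).} For all $i$, nonempty $A\subseteq N\setminus\{i\}$ and $h\in\R^n_+$,
\[
\sum_{D\subseteq A}(-1)^{|D|}\rho_i(t+h_D)\ge0
\]
whenever all the menus involved are observed.
\medskip

For smooth $\rho$, the axiom says that $(-1)^{|A|}\partial_A\rho_i\ge0$. Equivalently, the mixed derivative of a share with respect to any set of rival prices is nonnegative.

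Our first result also allows more limited data. A \textbf{choice domain} is a nonempty set $\Omega\subseteq T$ cut out by finitely many strict bounds on coordinates $t_i$ and differences $t_i-t_j$. This covers the case in which one alternative is a free outside option, and income and the other prices each vary over an interval. The definitions above and Lemma~\ref{closed} apply unchanged to $\Omega$. Outside Theorem~\ref{integrability}, we take $\Omega=T$.

\begin{theorem}[Integrability]\label{integrability}
A PCF on a choice domain is a RUM if and only if it satisfies AM.
\end{theorem}

The \emph{only if} direction is inclusion--exclusion. The sum in AM is the probability that $i$ is chosen from $t$ and that $u_i(t_i)\le u_j(t_j+h_j)$ for every $j\in A$. We now prove the converse for $\Omega=T$. Section~\ref{appdomain} in the Appendix treats other domains.

\medskip
\noindent\textbf{Step 1 (Build a flow on a grid).}
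Let $L=\{1,\dots,m\}^n$, and associate with $k\in L$ the menu $\tau(k)=(k-\frac12\one)/m$. Put $R_i(k)=\rho_i(\tau(k))$ for $k\in L$ and $R_i(k)=0$ otherwise. For $k\ge\one$, define
\[
w_i(k)=\sum_{D\subseteq N\setminus\{i\}}(-1)^{|D|}R_i(k+\one_D).
\]
These weights vanish outside $L$, and they are nonnegative by AM. Telescoping gives
\begin{equation}\label{telescope}
R_i(k)=\sum_{k'\in L:\ k'\ge k,\ k'_i=k_i}w_i(k').
\end{equation}
Since choice probabilities sum to one, for $k\in L$ we also have
\[
\sum_i\bigl[w_i(k)-w_i(k+e_i)\bigr]=\sum_{D\subseteq N}(-1)^{|D|}\,\ind\{k+\one_D\in L\}=\ind\{k=m\one\}.
\]
Thus, sending $w_i(k)$ from $k$ to $k-e_i$ defines a unit flow out of $m\one$.

\medskip
\noindent\textbf{Step 2 (Follow the flow at random).}
Start a walk at $m\one$. From $k$, move to $k-e_i$ with probability $w_i(k)/|w(k)|$, and stop on leaving $L$. By downward induction on $|k|$, the walk visits $k$ with probability $|w(k)|$, and it moves from $k$ to $k-e_i$ with probability $w_i(k)$. Divide the walk by $m$, interpolate linearly, and join its last point to the origin. Read upward, this is a random path. Denote its distribution by $\nu_m$.

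\medskip
\noindent\textbf{Step 3 (Refine the grid).}
Fix $t$ and let $k=\lceil mt\rceil$, coordinatewise. By \eqref{telescope}, with probability $R_i(k)$ the walk moves in direction $i$ from some $k'\ge k$ with $k'_i=k_i$. The path then meets $\bar E_i(t)$. The paths that meet $\bar E_i(t)$ form a closed set, and $R_i(\lceil mt\rceil)\to\rho_i(t)$. Since $\Gamma$ is compact, $(\nu_m)$ has a weak limit point. By the portmanteau theorem and Lemma~\ref{closed}, every limit point represents $\rho$. \qed

\subsection{Existence and uniqueness}

We next determine what all representations have in common. For a distribution $\nu$ over paths, define the \textbf{flow} $\Phi=(\Phi_1,\dots,\Phi_n)$ and the \textbf{occupation measure} $\Lambda$ on $V$ by
\[
\Phi_i(E)=\int\!\!\int_0^n\ind\{\gamma(v)\in E\}\,\gamma_i'(v)\,dv\,d\nu(\gamma),
\qquad \Lambda=\sum_i\Phi_i .
\]
Since $|\gamma'|=1$, $\Lambda(E)$ is the expected time that a path spends in $E$.

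Apart from the point $\one$, the set $V$ is partitioned into the \textbf{faces}
\[
F_A=\{s\in V:\ s_j<1\text{ if and only if }j\in A\},\qquad \emptyset\ne A\subseteq N .
\]
In particular, $F_N=T$. We regard $F_A$ as an open subset of $\R^A$, with its Lebesgue measure. For smooth $\rho$, define a $C^1$ vector field $J^A$ on $F_A$ by
\[
J^A_i=(-1)^{|A|-1}\partial_{A\setminus\{i\}}\rho_i\quad(i\in A),\qquad J^A_i=0\quad(i\notin A).
\]

\begin{lemma}[Identified Flow]\label{flow}
A distribution $\nu$ represents a smooth PCF $\rho$ if and only if its flow has density $J^A$ on $F_A$ for every nonempty $A$.
\end{lemma}
\begin{proof}
Let $\rho^\nu$ denote the choice probabilities under $\nu$. The measure $\gamma_i'(v)\,dv$ is the image of Lebesgue measure on $(0,1)$ under $u_i$. Hence, for $c\in(0,1)$,
\begin{equation}\label{rect}
\Phi_i\bigl(\{s\in V: s_i\le c,\ s_j>t_j\text{ for all }j\ne i\}\bigr)=\int_0^c\rho_i^\nu(x,t_{-i})\,dx .
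\end{equation}
These values determine $\Phi_i$, which has no mass on $\{s_i=1\}$. The fundamental theorem of calculus, applied in each coordinate $j\neq i$, gives
\begin{equation}\label{ftc}
\rho_i(t)=\sum_{A\ni i}\ \int_{\prod_{j\in A\setminus\{i\}}(t_j,1)}J_i^A\bigl(t_i,s_{A\setminus\{i\}},\one_{N\setminus A}\bigr)\,ds_{A\setminus\{i\}} .
\end{equation}
So the flow has the stated densities if and only if \eqref{rect} holds with $\rho$ in place of $\rho^\nu$. This says that $\rho_i^\nu(\cdot,t_{-i})=\rho_i(\cdot,t_{-i})$ almost everywhere. The first function is monotone and the second is continuous, so they then agree everywhere.
\end{proof}

Now let $\rho$ be a smooth RUM, so that $J^A\ge0$. Let $G$ be the set of points, in any face, at which $J^A\neq0$. Define the \textbf{mean direction}
\[
B(s)=J^A(s)/|J^A(s)|\qquad(s\in G\cap F_A),
\]
and set $B=0$ elsewhere. By Lemma~\ref{flow}, all representations have the same occupation measure, which is concentrated on $G$. If $(\gamma,v)$ is drawn from any representation and the uniform distribution on $[0,n]$, then
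\begin{equation}\label{mean}
\mathbb E[\gamma'(v)\mid\gamma(v)=s]=B(s)\quad\text{for $\Lambda$-almost every }s .
\end{equation}
A representation \textbf{follows the mean direction} if almost every path satisfies $\gamma'(v)=B(\gamma(v))$ for almost every $v$ with $\gamma(v)\in V$.

\begin{theorem}[Unique Non-crossing Representation]\label{main}
Every smooth RUM has exactly one non-crossing representation. It is the only representation that follows the mean direction.
\end{theorem}

The field $B$ can be singular at the zeros of $J^A$, where paths could meet and separate. The next lemma helps to show that the population avoids these points.

\begin{lemma}[Trapped Orbits]\label{trapped}
Let $J\ge0$ be a $C^1$ vector field on an open set $F\subseteq\R^d_+$ with $\dv J\ge0$. Let $Z$ be the set of points $s$ with $J(s)\neq0$ whose forward orbit under $J$ stays forever in a compact subset of $F$. Then $Z$ has Lebesgue measure zero.
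\end{lemma}
\begin{proof}
Fix a compact set $Q\subset F$. Let $Z_Q$ be the closed set of points whose forward orbit stays in $Q$, and let $\varphi$ be the time-one map of $J$. It maps $Z_Q$ injectively into itself. By Liouville's formula, it does not reduce volume. For a rational number $a$, let $W=\{s\in Z_Q:|s|<a\le|\varphi(s)|\}$. Since $|s|$ does not decrease along orbits, the sets $W,\varphi(W),\varphi^2(W),\dots$ are disjoint. They all lie in $Q$, so $W$ is null. If $J(s)\ne0$, then $|\varphi(s)|>|s|$. Hence, countably many such sets $W$ cover $Z$.
\end{proof}

We prove Theorem~\ref{main} in four steps.

\medskip
\noindent\textbf{Step 1 (Non-crossing forces the mean direction).}
Let $\nu$ be a non-crossing representation, and condition on $\gamma(v)=s\in V$. This fixes $v=|s|$. All paths of the non-crossing set that pass through $s$ have the same continuation, and hence the same right derivative. So $\gamma'(v)$ equals its conditional mean, which is $B(s)$ by \eqref{mean}.

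\medskip
\noindent\textbf{Step 2 (The population avoids the zeros of the flow).}
Let $\nu$ be any representation that follows the mean direction, and fix a face $F_A$. The times that a path spends in $F_A$ form an interval $I$. A path in $F_A$ remains there for a while, so $I$ is empty or has the form $(v_1,v_2)$ or $[v_1,v_2)$. In the last case, call $\gamma(v_1)$ the \emph{entry point}.

Let $\chi$ be a $C^1$ function with compact support in $F_A$. The integral over $I$ of the derivative of $\chi(\gamma(v))$ is $-\chi(\gamma(v_1))$ if there is an entry point, and zero otherwise. By Lemma~\ref{flow}, its expectation is
\[
\int_{F_A}\nabla\chi\cdot J^A=-\int_{F_A}\chi\,\dv J^A .
\]
Thus, entry points are distributed with density $\dv J^A$. In particular, $\dv J^A\ge0$. At a zero of $J^A$, every component attains its minimum, so the divergence vanishes. Therefore, almost no path has an entry point outside $G$.

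Let $Z$ be the null set that Lemma~\ref{trapped} associates with $J^A$. Since $\Lambda$ has density $|J^A|$ on $F_A$, almost every path spends zero time in $Z$ and zero time in $F_A\setminus G$. Suppose that such a path lies in $G\cap F_A$ on $[a,b)$ and that $\gamma(b)\in F_A\setminus G$. On $[a,b)$ it solves $\gamma'=B(\gamma)$, so it is a reparametrized orbit of $J^A$ that converges to a zero of $J^A$. An orbit of a $C^1$ field cannot reach a zero in finite time. Hence, the forward orbit of each of its points stays in the compact set $\gamma([a,b])$. Then $\gamma([a,b))\subseteq Z$, a contradiction.

So almost every path, once in $G$, stays in $G$ for the rest of $I$. Every time in $I$ other than an entry time is preceded by times in $I$ at which the path is in $G$. It follows that almost every path is in $G$ throughout $I$.

\medskip
\noindent\textbf{Step 3 (The mean direction determines the population).}
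Let $\Gamma_\rho$ be the set of paths that lie in $G$, and have right derivative $B(\gamma(v))$, at every $v<n$ with $\gamma(v)\in V$. By Step~2 and the continuity of $B$ on each set $G\cap F_A$, every representation that follows the mean direction is concentrated on $\Gamma_\rho$.

The set $\Gamma_\rho$ is non-crossing. To see this, suppose that two of its members meet in $V$ and then agree up to a last time $v^*<n$. Their common point at $v^*$ lies in some $G\cap F_A$. Both remain in that set for a while and solve the same locally Lipschitz differential equation. So they agree beyond $v^*$, a contradiction.

Now let $\nu$ and $\tilde\nu$ both follow the mean direction. They have the same occupation measure, and $v=|\gamma(v)|$. Hence, for almost every $v$, they induce the same distribution of $\gamma(v)$ on $V$. Choose a countable dense set of such times. On $\Gamma_\rho$, a point of $V$ determines the continuation of the path. Conditioning on $\gamma(v_1)$ therefore shows that $\nu$ and $\tilde\nu$ agree on every event
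\[
\{\gamma(v_1)\in E_1,\dots,\gamma(v_r)\in E_r\},
\]
where $v_1<\dots<v_r$ are chosen times and $E_1,\dots,E_r\subseteq V$ are Borel sets. These events determine the distribution of the visible part.

\medskip
\noindent\textbf{Step 4 (The random walks converge to the mean direction).}
It remains to prove existence. Let $\nu$ be a limit point of the distributions $\nu_m$ constructed for Theorem~\ref{integrability}. It represents $\rho$. We show that it follows the mean direction.

Fix $v\in(0,n)$. For a bounded Borel vector field $\xi$ on $[0,1]^n$, define
\[
\Psi_\xi(\gamma)=\ind\{\gamma(v)\in V\}\,\Bigl|\one-\gamma(v)-\int_v^n\xi(\gamma(x))\,dx\Bigr| .
\]
Let $\xi$ be continuous. Then $\Psi_\xi$ is lower semicontinuous on $\Gamma$.

Denote the walk by $K_0,K_1,\dots$, and let $b(k)=w(k)/|w(k)|$. The process $K_0-K_l-\sum_{r<l}b(K_r)$, stopped when the walk ends, is a martingale with at most $nm$ bounded increments. Its expected norm is $O(\sqrt m)$. If $\gamma(v)\in V$, the walk has not ended before step $l=\lfloor m(n-v)\rfloor$. Up to uniformly vanishing errors, $\one-\gamma(v)$ then equals $(K_0-K_l)/m$, and the integral in $\Psi_\xi$ equals $\frac1m\sum_{r<l}\xi(K_r/m)$. The walk visits $k$ with probability $|w(k)|$, so
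\begin{equation}\label{riemann}
\int\Psi_\xi\,d\nu_m\le\frac1m\sum_{k\in L}\Bigl|\,w(k)-|w(k)|\,\xi(k/m)\Bigr|+o(1).
\end{equation}

Suppose that $k/m\in F_A$. For $i\in A$, the weight $w_i(k)$ is a mixed difference of $\rho_i$ in the coordinates $A\setminus\{i\}$. For $i\notin A$, it is a mixed difference in all coordinates of $A$, and so it is $O(m^{-|A|})$. By smoothness, uniformly in $k$,
\[
m^{|A|-1}w(k)=J^A(k/m)+o(1).
\]
The point $k=m\one$ contributes $O(1/m)$ to \eqref{riemann}. The remaining terms are Riemann sums over the faces, and they converge to
\[
\sum_A\int_{F_A}\bigl|J^A-|J^A|\,\xi\bigr|=\int|B-\xi|\,d\Lambda .
\]
By lower semicontinuity, $\int\Psi_\xi\,d\nu\le\int|B-\xi|\,d\Lambda$. Since $\nu$ has occupation measure $\Lambda$, and a path that enters $V$ stays there, the triangle inequality gives
\[
\int\Psi_B\,d\nu\le2\int|B-\xi|\,d\Lambda .
\]
Continuous fields are dense in $L^1(\Lambda)$, so $\Psi_B=0$ almost surely. Applying this to all rational $v$ shows that $\nu$ follows the mean direction. By Step~3, it is non-crossing. Steps~1 and~3 give uniqueness. \qed

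\medskip
The proof also tells the analyst how to recover the population. She can integrate the field $B$, or simulate the walk, which uses only finite differences of the observed shares. Inside $T$, the field depends only on derivatives of $\rho$ at the point in question. Observing a wider range of menus therefore extends the arcs in $T$ without changing them.

\section{Examples and discussion}

\subsection{Ordered representations and lattices}

With two alternatives, a non-crossing set is ordered. If $\gamma_1-\tilde\gamma_1$ changed sign, the two paths would meet in between. If they meet in $V$, they coincide afterward. If they meet on an axis, they coincided before. So we may assume that $\gamma_1\le\tilde\gamma_1$ throughout, and then $\gamma$ chooses alternative 1 whenever $\tilde\gamma$ does. Theorem~\ref{main} thus returns the ordered representation when $n=2$.

When $n\ge3$, rational choice is not self-ordered in the sense of \citet{Yildiz}, however the alternatives are ranked within each menu. His Theorem~1 states that, on finitely many menus, a model is self-ordered if and only if it is closed under menu-by-menu joins and meets. We show that this closure fails by a version of his betweenness argument.

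Fix a menu $t$, and let $t'$ be obtained by raising $t_i$. The rational pairs of choices from $(t,t')$ are those of the form $(j,j)$ or $(j,i)$. Suppose that they are closed under joins and meets. If the rankings at $t$ and $t'$ disagreed on a pair $j,l$, then $(j,j)$ and $(l,l)$ would generate both $(j,l)$ and $(l,j)$, one of which is not rational. So the rankings agree. If $j$ were ranked between $i$ and $l$, then $(l,i)$ and $(j,j)$ would generate $(l,j)$, which is not rational. Since $i$ is arbitrary, no alternative lies between two others in the ranking at $t$. This is impossible when $n\ge3$.

\subsection{Additive models and their mixtures}\label{additive}

Suppose that $u_i(t_i)=h_i(t_i)+\varepsilon_i$, where the $h_i$ are continuous, strictly increasing and common to all consumers. Two types that share a point of $F_A$ have shocks that differ by a common constant on $A$. Their paths therefore coincide from that point upward. Every additive model is thus its own non-crossing representation. Theorem~\ref{main} says that relaxing additivity to non-crossing yields all smooth rational data while retaining identification.

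Mixtures of additive models typically cross. For the logit model with utilities $t_i/c_i+\varepsilon_i$, where $c_i>0$, differentiation gives
\begin{equation}\label{logit}
J^N(t)=(n-1)!\,\Bigl(\prod_j\frac{\rho_j(t)}{c_j}\Bigr)\,c .
\end{equation}
The field $J^N$ is linear in $\rho$. The mean direction of a mixture of such models is therefore a weighted average of their normalized vectors $c$, with weights that vary across menus.

In Example~\ref{ex}, the data are unchanged when alternatives 1 and 2 are exchanged. Hence, $B_1=B_2$ wherever $s_1=s_2<1$. By uniqueness of solutions, a path in $\Gamma_\rho$ that reaches the plane $s_1=s_2$ within $V$ stays in it. At menus with $t_1=t_2$, choosing alternative 1 requires a visible point with $s_1<s_2$, and choosing alternative 2 requires one with $s_1>s_2$. No path in $\Gamma_\rho$ has both, which proves the claim in the example.

Marginal distributions of welfare effects can be recovered from market shares \citep{Bwelfare}, whereas joint distributions generally call for information on transitions between menus \citep{CDM}. Under non-crossing, market shares identify the joint distribution of choices at any collection of observed menus, and hence all such transitions.

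\subsection{Maximum entropy and minimum dispersion}

Why should the analyst select the non-crossing population? One principle is to attribute to consumers no more heterogeneity than the data require. Another is to choose the distribution of largest entropy. On a finite grid these principles pull in opposite directions. Our next result shows that they agree when prices vary continuously.

If utilities have positive derivatives, the direction of a path at $s\in T$ is proportional to $(1/u_i'(s_i))_{i\in N}$. It describes income effects: $\gamma_i'-\gamma_j'$ is the rate at which the willingness to pay for $j$ over $i$ rises with welfare. Dispersion of directions is thus heterogeneity in income effects.

\begin{theorem}[Two Extremal Characterizations]\label{extremal}
Let $\rho$ be a smooth RUM.
\begin{enumerate}
\item[(i)] Among distributions over rational choice behavior on the grid $\tau(L)$ that agree with $\rho$ there, the one given by the random walk is the unique maximizer of entropy. As $m\to\infty$, every limit point of its distributions $\nu_m$ is the non-crossing representation.
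\item[(ii)] Let $H:V\times S\to\R$ be bounded, Borel, and convex in its second argument. Among all representations, the non-crossing one minimizes
\[
\int\!\!\int_0^n\ind\{\gamma(v)\in V\}\,H(\gamma(v),\gamma'(v))\,dv\,d\nu(\gamma).
\]
If $H$ is strictly convex in its second argument, it is the only minimizer.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{appextremal} in the Appendix.
\end{proof}

Part (ii) is informative even for an analyst who does not assume non-crossing. The minimum, $\int H(s,B(s))\,d\Lambda(s)$, is a sharp lower bound on the corresponding measure of income effects in the true population.

\section{Restrictions that survive uncrossing}

An analyst may assume more than rationality. For example, she may take one alternative to be a normal good relative to another. We now ask when the non-crossing representation respects such an assumption.

A \textbf{restriction} is a nonempty closed set $C\subseteq S$ of directions in which the strictly positive vectors are dense. On a face $F_A$, only the coordinates in $A$ are recorded. Accordingly, let $C_A$ be the closure of the set of vectors $c_A/|c_A|$, where $c\in C$ is strictly positive. Then $C_N=C$. The model $\mu_C$ consists of the paths that satisfy $\gamma'(v)\in C_A$ for almost every $v$ with $\gamma(v)\in F_A$, for every nonempty $A$. We write $\Delta(\mu_C)$ for the set of PCFs that have a representation concentrated on $\mu_C$.

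\begin{definition}[Uncrossable Model]
The model $\mu_C$ is \textbf{uncrossable} if the non-crossing representation of every smooth $\rho\in\Delta(\mu_C)$ is concentrated on $\mu_C$.
\end{definition}

\begin{theorem}[Convexity Equivalence]\label{convex}
The model $\mu_C$ is uncrossable if and only if $C$ is convex. In that case, a smooth PCF belongs to $\Delta(\mu_C)$ if and only if $J^A(s)$ is a nonnegative multiple of an element of $C_A$, for every nonempty $A$ and every $s\in F_A$.
\end{theorem}
\begin{proof}
Suppose that $C$ is convex. Then each $C_A$ is closed and convex. If $\rho\in\Delta(\mu_C)$ is smooth, \eqref{mean} gives $B\in C_A$ almost everywhere on $G\cap F_A$, and hence everywhere on that set by continuity. So the condition on $J^A$ holds. Conversely, suppose that it holds. Then $J^A\ge0$, so $\rho$ satisfies AM by \eqref{ftc} and is a RUM. Its non-crossing representation follows $B$ and is therefore concentrated on $\mu_C$. This proves the second claim and the \emph{if} part of the first.

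Suppose that $C$ is not convex. Since $C$ is closed and its positive vectors are dense, there are strictly positive $c,\tilde c\in C$ with a convex combination $x\notin C$. The logit models with parameters $c$ and $\tilde c$ are smooth and belong to $\Delta(\mu_C)$. Fix $t\in T$. By \eqref{logit}, some mixture of the two has $B(t)=x$. Then $B\notin C$ on a neighborhood of $t$, which has positive occupation measure. The non-crossing representation of this mixture is therefore not concentrated on $\mu_C$.
\end{proof}

It follows that the smallest uncrossable model of this form containing $\mu_C$ is obtained by taking the convex hull of $C$. In the next example, all coordinates are measured in a common unit of money.

\begin{example}[Income effects]\normalfont
The absence of income effects is the restriction $C=\{\one/n\}$. Theorem~\ref{convex} requires $J_i^A=J_j^A\ge0$ for all $i,j\in A$. By \eqref{ftc}, this is AM together with $\partial_j\rho_i=\partial_i\rho_j$, the classical conditions of Williams, Daly and Zachary.

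Alternative $j$ is normal relative to $i$ if the willingness to pay for $j$ over $i$ weakly rises with welfare. This is the restriction $C=\{c\in S:c_i\ge c_j\}$. Its complete testable implications are AM and $J_i^A\ge J_j^A$ on each face with $i,j\in A$.

Suppose instead that marginal utilities of money at indifferent options differ by a factor of at most $\kappa\geq1$. Then $C=\{c\in S:c_i\le\kappa c_j\text{ for all }i,j\}$, and the complete implications are $0\le J_i^A\le\kappa J_j^A$ for all $i,j\in A$.

In each case, whenever the test is passed, the restriction is consistent with exactly one non-crossing population.
\end{example}

\section{Final comments}

Ordering identifies a population, but with three or more alternatives it may do so at the cost of rationality. When prices vary continuously, non-crossing removes this cost. Market shares reveal the mean direction of the indifference paths through each point, and exactly one rational population follows that direction.

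The result has limits. Theorem~\ref{main} assumes smooth shares on a box of menus, whereas Theorem~\ref{integrability} needs only continuity and covers more general domains. We do not claim that non-crossing representations exist for nonsmooth data or on finite grids. Moreover, since non-crossing excludes no smooth rational data, market shares cannot test it. Observations of the same consumers at several menus can, because Theorem~\ref{main} predicts their transitions exactly.

Two questions remain for future work. One is how accurately the non-crossing population can be estimated, given that it depends on derivatives of order $n-1$. The other is whether a similar representation exists when alternatives vary in several characteristics and not only in price.

\section{Appendix}

\subsection{Proof of Theorem \ref{integrability} on a general choice domain}\label{appdomain}

Let $\rho$ satisfy AM on $\Omega$. Redefine $L=\{k\in\mathbb Z^n:\tau(k)\in\Omega\}$, and let $R_i(k)=\rho_i(\tau(k))$. The set $L$ is described by weak integer bounds on coordinates and their differences. It is therefore closed under coordinatewise maxima and minima. Since $\Omega$ is open, we may take $m$ so large that $L$ contains some point $k$ together with all points $k+e_j$. For $k\in L$, let
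\[
U_i(k)=\{j\ne i:k+e_j\in L\},\qquad w_i(k)=\sum_{D\subseteq U_i(k)}(-1)^{|D|}R_i(k+\one_D).
\]
Every point in the sum belongs to $L$, and $w_i(k)\ge0$ by AM.

We first verify \eqref{telescope}. Fix $k,q\in L$ with $q\ge k$ and $q_i=k_i$. Let
\[
M=\{j:q_j>k_j\},\qquad M'=\{j\in M:q-e_j\in L\}.
\]
The coefficient of $R_i(q)$ on the right of \eqref{telescope} is the sum of $(-1)^{|D|}$ over the sets $D\subseteq M$ such that $q-\one_D\in L$ and $D\subseteq U_i(q-\one_D)$. By closure under maxima and minima, these are exactly the subsets of $M'$. So the coefficient is one if $M'$ is empty and zero otherwise. It remains to show that $M'\neq\emptyset$ whenever $M\neq\emptyset$.

Suppose not. For each $j\in M$, the point $q-e_j$ then violates a bound. This is not a bound on coordinate $j$ alone, since $q_j-1\ge k_j$. Hence, for some $l$, an upper bound on the difference between coordinates $l$ and $j$ is tight at $q$. The point $k$ satisfies this bound, so $q_l-k_l\ge q_j-k_j>0$ and $l\in M$. Repeating the argument produces a cycle of bounds that are tight at $q$. These bounds sum to zero, so each is tight at every point of $L$. This contradicts the choice of $m$ and proves \eqref{telescope}.

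Next, form a network on $L$. For each $k$ and $i$, draw an arc with weight $w_i(k)$ from $k$ to the largest element of $L$ that is at most $k-e_i$. If there is no such element, the arc goes to a sink. Fix $q\in L$. No arc enters the set $\{k\in L:k\ge q\}$, and the arc $(k,i)$ leaves it exactly when $k\ge q$ and $k_i=q_i$. By \eqref{telescope}, the net flow out of this set is $\sum_iR_i(q)=1$. By downward induction, the net outflow is one at the largest element of $L$ and zero at every other element. Thus, the weights form a unit flow, and the walk that follows it uses each arc with probability equal to its weight.

Turn the walk into a path as follows. For each arc $(k,i)$ that it uses, pass linearly from $k/m$ to $(k-e_i)/m$, and from there to the next visited point divided by $m$. Join the two ends to $\one$ and to the origin. For $t\in\Omega$ and large $m$, we have $\lceil mt\rceil\in L$. By \eqref{telescope}, the path then meets $\bar E_i(t)$ with probability at least $R_i(\lceil mt\rceil)$. Step~3 of the proof for $\Omega=T$ now applies without change. \qed

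\subsection{Proof of Theorem \ref{extremal}}\label{appextremal}

(i) Consider a rational type with no ties at the grid menus. It defines a walk that starts at $m\one$ and moves from $k$ to $k-e_i$ when $i$ is chosen from $\tau(k)$. This walk determines all of the type's choices on the grid. Indeed, it leaves the set $\{k':k'\ge k\}$ by a move in some direction $i$ from a point $k'$ with $k'_i=k_i$. Alternative $i$ is best at $\tau(k')$, and hence also at $\tau(k)$. Conversely, every walk arises from a rational type: rank the pairs $(i,k_i)$ in the order in which the walk moves past them, and rank the remaining pairs below these, monotonically in $k_i$.

Distributions over rational choice behavior on the grid therefore correspond to distributions over walks. Such a distribution agrees with $\rho$ if and only if the probabilities of its moves solve \eqref{telescope}. This system is triangular, so its only solution is $w$. By the chain rule, the entropy of a walk is the sum of the entropies of its moves conditional on their histories. Conditioning only on the current point gives an upper bound that depends only on $w$. The bound is attained exactly when the walk is Markov, that is, by our random walk. The statement about limit points was proved in Step~4 of the proof of Theorem~\ref{main}.

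(ii) All representations have the same occupation measure and satisfy \eqref{mean}. By Jensen's inequality, conditional on $\gamma(v)=s$, the objective is at least $\int H(s,B(s))\,d\Lambda(s)$. A representation that follows the mean direction attains this bound. Under strict convexity, only such a representation attains it. Theorem~\ref{main} completes the proof. \qed

\end{document}
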